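\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\hspace*{0.5em}}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\H}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\Reg}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\ess}{\operatorname{spec}_{\mathrm{ess}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{From strong to Riesz continuity}
\author{Claude}
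\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Prokhorova proved that a graph continuous family of unbounded operators can be made Riesz continuous by one-sided multiplication with a strongly continuous family of unitaries. We give a necessary and sufficient condition for a family over an arbitrary paracompact space to have this property. For graph continuous families we show that the correction can be taken arbitrarily small. Hence the Riesz and graph topologies are homotopy equivalent on every graph open set of operators.

We also characterize the families of self-adjoint, or normal, operators which can be made Riesz continuous by conjugation. No compactness or Fredholm assumption is made. The condition is local, and over finite-dimensional spaces it says that spectral multiplicities are locally constant. This answers two questions of Prokhorova. For non-normal operators the passage from local to global fails already over the two-sphere.
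\end{abstract}

\section{Introduction}

Throughout the paper $H$ and $H'$ are complex separable infinite-dimensional Hilbert spaces and $X$ is a paracompact Hausdorff space. Hilbert bundles over $X$ are locally trivial, with fiber $H$ and strongly continuous transition functions. They are all isomorphic to $H_X=X\times H$ \cite{DD}, but a change of trivialization does not preserve norm continuity of operator families.

\sub{Two topologies.}
Let $\Reg=\Reg(H,H')$ be the set of regular (closed, densely defined) operators $H\to H'$. For $A\in\Reg$ put $\chi(A)=A(1+A^*A)^{-1/2}$, and let $\p_A$ be the projection onto the graph of $A$. The metrics $\norm{\chi(A)-\chi(B)}$ and $\norm{\p_A-\p_B}$ define the \emph{Riesz topology} and the coarser \emph{graph topology}. A set $O\subset\Reg$ with these topologies is written ${}^rO$ and ${}^gO$. On bounded operators both topologies are the norm topology.

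\sub{Earlier results.}
The main theorem of Prokhorova's paper \cite[Theorem 1]{P2} provides a map $v\colon\Reg\to\U(H)$, graph-to-strong and Riesz-to-norm continuous, for which $A\mapsto Av(A)$ is graph-to-Riesz continuous.

Let $A$ be a family of operators on the fibers of a bundle $\H$. A trivialization $\tau$ is \emph{adapted} to $A$ if $\tau A\tau^*$ is Riesz continuous. For self-adjoint operators which are essentially unitary or have compact resolvents, local adapted trivializations yield a global one \cite[Theorem 6]{P2}. Ivanov \cite[Theorems 4.5--4.7]{Iv} proved closely related results, which for general Fredholm families make the spectral projections of half-lines continuous. Over spaces of locally finite dimension, a graph continuous self-adjoint family with compact resolvents has an adapted trivialization if its members are neither essentially positive nor essentially negative \cite[Theorem 7]{P2}.

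Two questions are left open in \cite{P2}. Does the local-to-global principle hold for all bounded self-adjoint families, or at least for Fredholm ones? Does the last theorem have an analogue for Fredholm operators?

\sub{Stable families.}
A \emph{morphism} of Hilbert bundles is a locally bounded family $a$ of bounded operators such that $a$ and $a^*$ are strongly continuous in local trivializations. It is \emph{compact} if it is a norm continuous family of compact operators. Neither notion depends on trivializations. We call a morphism $a$ defined on $\H$ \emph{stable} if at each $x\in X$ it satisfies one of the following conditions, of Fredholm and of Weyl type.
\begin{itemize}
\item[(F)] Over some neighborhood of $x$ one has $a^*a+k^*k\geq\delta$, with a compact morphism $k$ and a constant $\delta>0$.
\item[(W)] For each $\eps>0$ there are a neighborhood $U$ of $x$ and an isometric morphism $S\colon H_U\to\H|_U$ with $\norm{aS}\leq\eps$.
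\end{itemize}
A single operator satisfies exactly one of them. Consequently $a$ is stable whenever $|a|$ is norm continuous in some local trivialization near each point.

\sub{One-sided multiplication.}
Our first result describes all the families for which a one-sided change of coordinates exists.

\begin{Thm}\label{T1}
Let $A_x\colon\H_x\to H'$, $x\in X$, be a family of regular operators. The bundle $\H$ has a trivialization $\tau$ making $A\tau^*$ Riesz continuous if and only if $\chi(A)$ is a stable morphism and $(1+AA^*)^{-1}$ is norm continuous. In this case every such trivialization over a closed subset extends to one over $X$, and any two of them are homotopic through such trivializations.
\end{Thm}

For example, let $\H=H_X$ and let $\chi(A)$ be a morphism. It is then enough that the two diagonal blocks of $\p_A$ be norm continuous. Graph continuity asks this of the off-diagonal blocks as well, and it fails already for strongly continuous families of unitaries.

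\sub{Small changes of coordinates.}
For the graph topology itself we strengthen the conclusion of \cite[Theorem 1]{P2}, keeping all of its continuity properties.

\begin{Thm}\label{T2}
There is a graph-to-strong continuous map $v\colon\Reg\times[0,1]\to\U(H)$ such that
\[ v(A,0)=1,\qquad \norm{\p_{Av(A,s)}-\p_A}\leq s, \]
and such that on $\Reg\times(0,1]$ the map $v$ is Riesz-to-norm continuous and $(A,s)\mapsto Av(A,s)$ is graph-to-Riesz continuous. Moreover, the identity ${}^rO\to{}^gO$ is a homotopy equivalence for every graph open set $O\subset\Reg$.
\end{Thm}

For the set of Fredholm operators the last statement is contained in \cite[Theorem A]{P1}; see also \cite[Theorem 2]{P2}.

\sub{Conjugation.}
The next theorem answers the first question affirmatively.

\begin{Thm}\label{T3}
For a family $A$ of normal regular operators on the fibers of $\H$, the following are equivalent:
\begin{enumerate}
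\item[(i)] $A$ has a global adapted trivialization;
\item[(ii)] $A$ has an adapted trivialization near each point;
\item[(iii)] $\chi(A)-\lambda$ is a stable morphism for every $\lambda\in\C$.
\end{enumerate}
If they hold, then every adapted trivialization over a closed subset extends to a global one, and any two global ones are homotopic through adapted trivializations.
\end{Thm}

Together, Theorems \ref{T1} and \ref{T3} give a local-to-global principle for arbitrary regular operators $\H_x\to\H'_x$ when the two bundles are trivialized independently. One first chooses a trivialization of $\H'$ adapted to $(1+AA^*)^{-1}$, and then trivializes $\H$.

\sub{A spectral criterion.}
A morphism $a$ satisfies the \emph{rank condition} if, for each $x$ and each sufficiently small $\delta>0$, the rank of $\one_{[0,\delta)}(|a_y|)$, finite or infinite, is the same for all $y$ near $x$.

A paracompact space is a \emph{$C$-space} if any sequence of open covers $\mathcal W_n$ admits families $\mathcal V_n$ of disjoint open sets such that $\mathcal V_n$ refines $\mathcal W_n$ and $\bigcup_n\mathcal V_n$ is a cover. Closed subsets of $C$-spaces, finite-dimensional paracompact spaces and countable-dimensional metric spaces are $C$-spaces \cite{AG,Us}. We say that $X$ is \emph{locally a $C$-space} if each point has a closed neighborhood which is one.

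\begin{Thm}\label{T4}
Every stable morphism satisfies the rank condition. If $X$ is locally a $C$-space, the converse holds.
\end{Thm}

Over such $X$, therefore, a normal morphism is conjugate to a norm continuous family exactly when its spectral multiplicities are locally constant. Some hypothesis on $X$ is needed, by the Dixmier--Douady example in \cite[Example 7.5]{P2}. We do not claim that ours is the weakest possible.

\sub{Graph continuous self-adjoint families.}
Here the only obstructions lie at $\pm\infty$.

\begin{Thm}\label{T5}
Let $A$ be a family of self-adjoint operators which is graph continuous in some local trivialization near each point. Consider the following condition.
\begin{itemize}
\item[$(*)$] For each $x$ and each sign, either the operators $\pm A_y$ have a common upper bound near $x$, or for every $R$ the projections $\one_{(R,\infty)}(\pm A_y)$ have infinite rank for all $y$ near $x$.
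\end{itemize}
It is necessary for the existence of an adapted trivialization, and it is sufficient if $X$ is locally a $C$-space. Over an arbitrary $X$, an adapted trivialization exists if each $A_x$ either is bounded or has essential spectrum unbounded both above and below.
\end{Thm}

This settles the second question. Condition $(*)$ holds when every $A_x$ is unbounded in both directions, so \cite[Theorem 7]{P2} extends to all such families, Fredholm or not.

The literal Fredholm analogue of that theorem is false, as a variant of Fuglede's example \cite{Ni} shows. On $\ell^2\oplus\ell^2$ let $A_\infty=\operatorname{diag}(1,2,\dots)\oplus(-1)$, and obtain $A_n$ by changing the eigenvalue $n$ to $-n$. This family over $\N\cup\{\infty\}$ is graph continuous. Its members are invertible and neither essentially positive nor essentially negative, but it violates $(*)$.

\sub{Non-normal operators.}
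Normality cannot be removed from Theorem \ref{T3}.

\begin{Thm}\label{T6}
There is a family of bounded invertible operators on a Hilbert bundle over $S^2$ which is constant in suitable local trivializations and has no global adapted trivialization.
\end{Thm}

\sub{Methods and their sources.}
Our trivializations are given by the shift formula \eqref{eq:W}, a form of the Eilenberg swindle behind Kasparov's stabilization theorem \cite{Ka}. The key observation is that conjugating by it produces a constant-coefficient band matrix with compact entries, and such a matrix is norm continuous.

The isometries entering the formula come from a parametrized Voiculescu theorem, proved by Arveson's method \cite{Ar}. For earlier theorems of this kind see \cite{Ka,PPV,KN}; condition (W) is an analogue of pure largeness \cite{EK}. We need a version over arbitrary paracompact spaces which respects a trivialization given over an open set.

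Norm continuous representations of continuous fields were constructed in \cite{HR,KP,Bl}. There the representation may be chosen freely, while here its unitary equivalence class is prescribed. Blanchard's theorem \cite{Bl} supplies a model operator in the proof of Theorem \ref{T3}. The use of property (T) in Theorem \ref{T6} goes back to Wassermann \cite{Wa}.

\section{Preliminaries}

Inequalities between families and functions on $X$ are meant pointwise. We use freely that $X\times[0,1]$ and $F_\sigma$ subsets of $X$ are paracompact, that a locally bounded function on $X$ has a continuous majorant, and that a locally finite family of closed sets can be enlarged to a locally finite family of open sets. A \emph{cozero set} is a set $\{\rho>0\}$ with $\rho\colon X\to[0,1]$ continuous.

Fix an orthonormal basis $(\xi_k)$ of $H$, and let $p_n$ be the projection onto the span of its first $n$ vectors. Every bundle is given an auxiliary global trivialization, so that $p_n$ acts on it and all morphisms can be viewed as endomorphisms of $H_X$.

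\sub{Compactness at a point.}
A morphism $k$ is \emph{compact at $x$} if $k_x$ is compact and $k$ is norm continuous at $x$. Equivalently, $\limsup_{y\to x}\norm{k_y(1-p_n)}\to0$ as $n\to\infty$. Multiplication by morphisms preserves this property, so it is independent of trivializations. The bounded morphisms which are compact at $x$ form a closed ideal in the $C^*$-algebra of all bounded morphisms. Let $Q_x$ be the quotient.

If $t$ has norm less than $\eps$ in $Q_x$, then $\norm{t(1-p_n)}<\eps$ near $x$ for some $n$. If $a$ satisfies (F) at $x$, then $|a|$ is invertible in $Q_x$.

Put $m_a(x)=\min\ess|a_x|$. Condition (F) at $x$ implies that $m_a$ is bounded away from zero near $x$. Condition (W) at $x$ implies that $m_a(y)\to m_a(x)=0$ as $y\to x$.

\sub{Cutoffs.}
A \emph{cutoff} is a compact morphism $e=\sum_n\phi_np_n$, where $(\phi_n)$ is a locally finite partition of unity. Each cutoff is at most $p_N$ for some locally bounded function $N$.

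\begin{lem}\label{L:cut}
Let $b$ be an endomorphism, $N\colon X\to\N$ a locally bounded function, and $\eps>0$ a continuous function. There is a cutoff $e\geq p_N$ with $\norm{[e,b]}<\eps$.
\end{lem}

\begin{proof}
Fix $x$ and a bound $N_x$ for $N$ near $x$. The commutators $[p_n,b_x]$ tend weakly to zero in the Banach space of compact operators. So some convex combination $e^x$ of the $p_n$, $n\geq N_x$, satisfies $\norm{[e^x,b_x]}<\eps(x)$. As $[e^x,b]$ is norm continuous, the inequality holds near $x$. Combine the $e^x$ by a partition of unity.
\end{proof}

For $0\leq e\leq1$ and $\norm b\leq1$, polynomial approximation shows that $\norm{[e^{1/2},b]}$ tends to zero with $\norm{[e,b]}$, uniformly in $e$ and $b$.

\sub{Making isometries almost orthogonal.}
In the next two lemmas $\delta>0$ is a continuous function on $X$.

\begin{lem}\label{L:push}
Let $(C_i)$ be a locally finite family of closed sets, and let $k_i$ be a compact morphism over $C_i$. There is a norm continuous family $R$ of isometries of $H$ with $\norm{k_iR}\leq\delta$ on $C_i$ for all $i$.
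\end{lem}

\begin{proof}
Identify $H$ with $H\otimes\ell^2$ and put $R_s\xi=\xi\otimes\eta_s$, where $\eta_s$, $s\geq0$, is a continuous path of unit vectors tending weakly to zero. Then $\norm{kR_s}\to0$ for each compact operator $k$. Hence each point has a neighborhood on which the required inequalities hold for all sufficiently large $s$. Take $R=R_{s(x)}$ with a sufficiently large continuous function $s$.
\end{proof}

\begin{lem}\label{L:orth}
Let $(C_\alpha)$ be a locally finite family of closed sets, and for $\alpha\neq\beta$ let $t_{\alpha\beta}\colon C_\alpha\cap C_\beta\to\B(H)$ be norm continuous. There are norm continuous families of isometries $R_\alpha$ over $C_\alpha$ with $\norm{R_\alpha^*t_{\alpha\beta}R_\beta}\leq\delta$ on $C_\alpha\cap C_\beta$.
\end{lem}

\begin{proof}
Approximate $t_{\alpha\beta}$ within $\delta/2$ by $t'_{\alpha\beta}=\sum_\gamma\phi_\gamma t_\gamma$, where $(\phi_\gamma)$ is a locally finite partition of unity on $C_\alpha\cap C_\beta$ and the $t_\gamma$ are constant operators. Put $C_\gamma=\supp\phi_\gamma$. Let $I$ be the disjoint union of all the indices $\alpha$ and $\gamma$. The family $(C_i)_{i\in I}$ is locally finite. Choose continuous $\theta_i\colon X\to[0,1]$ with locally finite supports and $\theta_i=1$ on $C_i$. For finite nonempty $F\subset I$ put
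\[ \psi_F=\Bigl(\min_{i\in F}\theta_i-\sup_{i\notin F}\theta_i\Bigr)_+ \qquad(\sup\emptyset=0). \]
These functions form a locally finite partition of unity on $\bigcup C_i$. The sets $F$ with $\psi_F(x)>0$ form a chain, and each of them contains all $i$ with $x\in C_i$.

Let $\T_F$ consist of $1$ and the operators $t_\gamma,t_\gamma^*$ with $\gamma\in F$. For $K\subset\N$ let $P_K$ be the coordinate projection. Let $\omega(t)=\lim\langle t\xi_k,\xi_k\rangle$ along a fixed free ultrafilter. By induction on $|F|$ we construct infinite sets $K(F)\subset\N$ such that
\begin{enumerate}
\item[(a)] $\omega(tP_{K(F)}t^*)=0$ for $t\in\T_F$;
\item[(b)] $P_{K(F)}tP_{K(F)}$ is diagonal modulo compact operators for $t\in\T_F$;
\item[(c)] if $E\subsetneq F$, then $K(E)\cap K(F)=\emptyset$ and $P_{K(F)}tP_{K(E)}$ is compact for $t\in\T_E$.
\end{enumerate}
Let $q=\sum_{E\subsetneq F}\sum_{t\in\T_E}tP_{K(E)}t^*$. By (a), $\omega(q)=0$. So we can choose $k_1<k_2<\cdots$ with $\langle q\xi_{k_n},\xi_{k_n}\rangle<2^{-n}$ and $|\langle t\xi_{k_l},\xi_{k_n}\rangle|<2^{-l-n}$ for $l\neq n$, $t\in\T_F$. Every infinite subset of $K=\{k_n\}$ satisfies (b) and (c), the compact operators in question being Hilbert--Schmidt.

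The function $\mu(L)=\sum_{t\in\T_F}\omega(tP_Lt^*)$ is finitely additive and vanishes on finite sets. Repeated splitting in two gives infinite sets $K\supset L_1\supset L_2\supset\cdots$ with $\mu(L_n)\leq2^{-n}\mu(K)$. An infinite set $K(F)\subset K$ with all $K(F)\setminus L_n$ finite then satisfies (a).

Split $K(F)$ into infinite parts indexed by $F$. For $\alpha\in F$ let $R_{\alpha,F}$ be an isometry onto the coordinate subspace of the part $\alpha$. By (c), $R'_\alpha=\sum_F\psi_F^{1/2}R_{\alpha,F}$ is a norm continuous family of isometries over $C_\alpha$. By (b) and (c), ${R'_\alpha}^*t'_{\alpha\beta}R'_\beta$ is a compact morphism for $\alpha\neq\beta$. Apply Lemma \ref{L:push} to these morphisms with $\delta/2$, and put $R_\alpha=R'_\alpha R$.
\end{proof}

\section{Intertwining isometries}

\begin{prop}\label{P:int}
Let $a$ and $b$ be normal contractive endomorphisms of $\H$ and $\H'$. Suppose that for every $x\in X$ and $\lambda\in\C$, either $b-\lambda$ satisfies \textup{(F)} or $a-\lambda$ satisfies \textup{(W)} at $x$. Suppose also that over a cozero set $Y$, possibly empty, we are given trivializations in which $a$ and $b$ are norm continuous. Then there is an isometric morphism $T\colon\H'\to\H$ which is norm continuous over $Y$ in these trivializations, and for which $aT-Tb$ is compact at every point of $X\setminus Y$.
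\end{prop}

The proof occupies the rest of this section.

\sub{Local data.}
Let $\eps>0$ be a continuous function. An \emph{$\eps$-system} consists of a locally finite family of closed sets $C_\alpha$, numbers $|\lambda_\alpha|\leq1$, self-adjoint endomorphisms $f_\alpha$ of $\H'$ supported in $C_\alpha$, isometric morphisms $S_\alpha\colon\H'\to\H$ over $C_\alpha$, and a locally bounded function $N$, such that
\[ \sum_\alpha f_\alpha^2=1,\qquad \norm{(a-\lambda_\alpha)S_\alpha}\leq\eps,\qquad
\sum_\alpha\norm{f_\alpha(b-\lambda_\alpha)\xi}^2\leq\eps^2\norm\xi^2\ \text{ for }\xi\in\ker p_N. \]

To construct one, fix $x$ and put $\eps'=\eps(x)/2$. Let $\Lambda$ be the spectrum of $b$ in $Q_x$. For $\lambda\in\Lambda$ the morphism $b-\lambda$ fails (F) at $x$, so $a-\lambda$ satisfies (W). Choose finitely many $\lambda_j\in\Lambda$ and real continuous functions $g_j$ on $\C$ such that $\sum g_j^2=1$ and $G(z)=\sum g_j(z)^2|z-\lambda_j|^2<\eps'^2$ on $\Lambda$. On some neighborhood of $x$ we then have $\eps>\eps'$, isometric morphisms $S_j$ with $\norm{(a-\lambda_j)S_j}\leq\eps'$, and $\norm{G(b)^{1/2}(1-p_n)}\leq\eps'$ for some $n$.

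Take a locally finite partition of unity $(\phi_i)$ with supports in these neighborhoods. For $\alpha=(i,j)$ put $C_\alpha=\supp\phi_i$ and $f_\alpha=\phi_i^{1/2}g_{ij}(b)$. Let $N(y)$ be the largest $n_i$ with $y\in\supp\phi_i$. This is an $\eps$-system, and $S_\alpha f_\alpha$ extends by zero to a morphism over $X$.

Over $Y$ the $f_\alpha$ are norm continuous, and the $S_\alpha$ can be taken constant, in the given trivializations. Note also that multiplying $S_\alpha$ on the right by an isometric morphism preserves the definition.

For an endomorphism $0\leq d\leq1$ of $\H'$ put
\begin{equation}\label{eq:TD}
\begin{split}
T_\alpha&=S_\alpha f_\alpha d,\\
D_\alpha&=aT_\alpha-T_\alpha b=(a-\lambda_\alpha)S_\alpha f_\alpha d-S_\alpha f_\alpha(b-\lambda_\alpha)d-S_\alpha f_\alpha[d,b].
\end{split}
\end{equation}
Then $\sum T_\alpha^*T_\alpha=d^2$, and
\begin{equation}\label{eq:D}
\sum_\alpha D_\alpha^*D_\alpha\leq9\eps^2\qquad\text{if } dp_N=0\text{ and }\norm{[d,b]}\leq\eps.
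\end{equation}

\sub{The case $Y=\emptyset$.}
For $n\geq1$ take a $2^{-n}$-system, with index set $I_n$ and function $N_n$. By Lemma \ref{L:cut} there are cutoffs $e_1\leq e_2\leq\cdots$ with $e_n\geq p_n$ and $e_n\geq p_{N_{n+1}}$ such that $d_n=(e_n-e_{n-1})^{1/2}$ satisfies $\norm{[d_n,b]}\leq2^{-n}$. Here $e_0=0$. For $\alpha\in I_n$ define $T_\alpha$ and $D_\alpha$ using $d=d_n$. They are compact, and \eqref{eq:D} applies for $n\geq2$.

Let $M_n\geq1$ be a continuous majorant for the number of $\alpha\in I_1\sqcup\dots\sqcup I_n$ with $x\in C_\alpha$, and put $\delta_n=8^{-n}M_n^{-2}$. Well-order $\bigsqcup I_n$ so that $I_n$ precedes $I_{n+1}$. By transfinite induction and Lemma \ref{L:push}, modify each $S_\alpha$, $\alpha\in I_n$, so that
\[ \norm{kS_\alpha}\leq\delta_n\qquad\text{for } k=p_n\text{ and for } k=T_\beta^*,\ D_\beta^*,\ D_\beta^*a\quad(\beta<\alpha). \]
For $\beta<\alpha$ this gives $\norm{T_\beta^*T_\alpha}\leq\delta_n$ and $\norm{D_\beta^*D_\alpha}\leq2\delta_n$. Hence $T_n=\sum_{\alpha\in I_n}T_\alpha$ satisfies
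\[ \norm{p_nT_n}\leq8^{-n},\qquad T_np_{n-1}=0,\qquad \norm{aT_n-T_nb}^2\leq9\cdot4^{-n}+2\cdot8^{-n}\quad(n\geq2). \]
Moreover, $(T_1+\dots+T_n)^*(T_1+\dots+T_n)=e_n+\kappa_n$, where the $\kappa_n$ converge uniformly to a compact morphism $\kappa$ with $\norm\kappa\leq\sum8^{-n}=1/7$.

So the partial sums of $\sum T_n$ are bounded, and they converge uniformly after multiplication by any $p_l$ on either side. Their limit $T$ is therefore a morphism. It satisfies $T^*T=1+\kappa$, and $aT-Tb$ is compact. The isometry $T(T^*T)^{-1/2}$ differs from $T$ by a compact morphism, so it is as required.

\sub{The general case.}
Let $Y=\{\rho>0\}$, and let $T'$ be the isometry just constructed. Over $Y$ take a $\rho$-system with norm continuous $f_\alpha$ and $S_\alpha$. Choose cutoffs $e$ on $\H'|_Y$ and $e'$ on $\H|_Y$ such that
\[ e\geq p_N,\qquad e,e'\geq p_{\lceil1/\rho\rceil},\qquad \norm{[e^{1/2},b]}\leq\rho,\qquad\norm{[(1-e)^{1/2},b]}\leq\rho. \]
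Let $M\geq1$ be a continuous majorant on $Y$ for the number of sets $C_\alpha$ containing a point, and put $\delta=\rho^2/(8M^2)$. Applying Lemma \ref{L:orth} four times and then Lemma \ref{L:push}, we may assume that
\[ \norm{S_\alpha^*wS_\beta}\leq\delta\quad(\alpha\neq\beta,\ w=1,a,a^*,a^*a),\qquad
\norm{e^{1/2}T'^*S_\alpha}\leq\delta,\qquad\norm{e'S_\alpha}\leq\delta. \]
Put $T''=\sum T_\alpha$, using $d=(1-e)^{1/2}$ in \eqref{eq:TD}, and $T=T'e^{1/2}+T''$. Then $T$ is norm continuous over $Y$, since $T'e^{1/2}$ and $1-d$ are compact there. Counting cross terms and using \eqref{eq:D}, we get
\[ \norm{T^*T-1}\leq M^2\delta+2M\delta\leq\rho/2,\qquad \norm{aT''-T''b}^2\leq9\rho^2+4M^2\delta\leq10\rho^2. \]

Extend $e$ by $1$ and $T''$ by $0$ outside $Y$. Where $\rho<1/n$ we have $ep_n=p_n$, $T''p_n=0$ and $\norm{p_nT''}\leq\rho$. So the extensions are morphisms, and $T$ is a morphism over $X$. Finally,
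\[ aT-Tb=(aT'-T'b)e^{1/2}+T'[b,e^{1/2}]+(aT''-T''b) \]
is a compact morphism plus a morphism of norm $O(\rho)$. It is thus compact at the points where $\rho=0$. The same holds for the isometry $T(T^*T)^{-1/2}=T+O(\rho)$, which is norm continuous over $Y$. \qed

\section{Existence of trivializations}

We treat two settings in parallel. In both, $a$ is a contractive morphism, not necessarily a bounded transform.
\begin{itemize}
\item[(I)] $a\colon\H\to H'_X$ is stable and $aa^*$ is norm continuous. We put $\tau_*a=a\tau^*$.
\item[(II)] $a\colon\H\to\H$ is normal and every $a-\lambda$ is stable. We put $\tau_*a=\tau a\tau^*$.
\end{itemize}
In either setting we call $\tau$ adapted if $\tau_*a$ is norm continuous.

\begin{prop}\label{P:ex}
In either setting, let $\tau$ be an adapted trivialization over a cozero set $Y$, possibly empty. There is a global adapted trivialization $W$ such that $W\tau^*$ is norm continuous over $Y$.
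\end{prop}

\sub{The shift formula.}
Let $\G$ be a trivialized bundle and $\G^\infty=\G\otimes\ell^2$. Let $\iota\colon\G\to\G^\infty$ be the inclusion of the first summand and $s$ the unilateral shift of $\ell^2$. Given isometric morphisms $V\colon\H\to\G$ and $S\colon\G^\infty\to\H$, put
\begin{equation}\label{eq:W}
q=1-SS^*,\quad P=VqV^*,\quad J=(1-P)\otimes1+P\otimes s,\qquad W=\iota Vq+JS^*.
\end{equation}
Here $P$ is a projection, and $J$ is an isometry with $1-JJ^*=\iota P\iota^*$. Thus $W\colon\H\to\G^\infty$ is unitary, that is, a trivialization of $\H$. It is norm continuous over any open set on which $V$ and $S$ are norm continuous in a given trivialization.

\sub{A model operator.}
We use the following part of \cite[Theorem 3.2]{Bl}. \emph{Let $\Omega$ be a compact metrizable space, and let $B$ be a separable unital continuous field of nonzero nuclear $C^*$-algebras over $\Omega$. Then there is a unital $C(\Omega)$-linear embedding of $B$ into $C(\Omega,\mathcal O_2)$}, where $\mathcal O_2$ is the Cuntz algebra.

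\begin{lem}\label{L:model}
Let $\Omega$ be the space of nonempty closed subsets of the closed unit disc, with the Hausdorff metric. There is a norm continuous family of normal operators $\sigma_K\in\B(H)$, $K\in\Omega$, such that the spectrum and the essential spectrum of $\sigma_K$ both equal $K$.
\end{lem}

\begin{proof}
The space $\Omega$ is compact. The algebra $B$ of continuous functions on $\{(K,z):z\in K\}$ is a continuous field over $\Omega$ with fibers $C(K)$. Embed it as above, and let $\sigma$ be the image of the function $z$. For $\phi\in C(\Omega)$ and $g\in C(\C)$, the embedding preserves the norm of $\phi(K)g(z)$. Since $\norm{g(\sigma_K)}$ and $\max_K|g|$ are continuous in $K$, it follows that they are equal. So $\sigma_K$ has spectrum $K$. Now represent $\mathcal O_2$ unitally on $H$ with infinite multiplicity.
\end{proof}

\sub{Proof of Proposition \ref{P:ex} in setting (II).}
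Let $\Sigma_x=\ess a_x$. Then $\dist(\lambda,\Sigma_y)=m_{a-\lambda}(y)$. By stability, as $y\to x$ this distance stays away from zero if $\lambda\notin\Sigma_x$, and tends to zero if $\lambda\in\Sigma_x$. Hence $\Sigma\colon X\to\Omega$ is continuous. Put $\G=H_X$, $\sigma_x=\sigma_{\Sigma_x}$ and $\sigma^\infty=\sigma\otimes1$.

At a point $x$, the morphisms $a-\lambda$, $\sigma-\lambda$ and $\sigma^\infty-\lambda$ all satisfy (F) if $\lambda\notin\Sigma_x$, and all satisfy (W) otherwise. Proposition \ref{P:int} therefore gives isometries $V\colon\H\to\G$ and $S\colon\G^\infty\to\H$, norm continuous over $Y$, such that
\[ Va\equiv\sigma V,\qquad aS\equiv S\sigma^\infty. \]
Here $\equiv$ means equality in $Q_z$ for every $z\notin Y$. Define $W$ by \eqref{eq:W}. Over $Y$ the family $W\tau^*$ is norm continuous, and hence so is $WaW^*$.

By the Fuglede--Putnam theorem in $Q_z$, the two relations also hold with $a^*$ and $\sigma^*$ in place of $a$ and $\sigma$. It follows that $[q,a]\equiv0$ and $[P,\sigma]\equiv0$, and that
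\[ WaW^*\equiv\iota\sigma P\iota^*+J\sigma^\infty J^*=\sigma^\infty+[J,\sigma^\infty]J^*. \]
The last term need not be compact. However,
\[ [J,\sigma^\infty]J^*=[P,\sigma](1-P)\otimes(s-1)+[P,\sigma]P\otimes(s-1)s^*. \]
Each summand is the tensor product of a morphism compact at $z$ with a constant operator, so it is norm continuous at $z$. Thus $WaW^*$ is norm continuous at every $z\notin Y$ as well. \qed

\sub{Proof of Proposition \ref{P:ex} in setting (I).}
It suffices to prove that a global adapted trivialization exists. Indeed, let $Y=\{\rho>0\}$ and consider $\hat a=(a\oplus\rho\tau)/\sqrt2$, where $\rho\tau$ is extended by zero. Then $\hat a\hat a^*$ is norm continuous. The morphism $\hat a$ satisfies (F) on $Y$, and elsewhere it satisfies the same condition as $a$. Any trivialization adapted to $\hat a$ has the required properties. We now free the letters $Y$ and $\tau$.

\emph{Step 1: the Fredholm region.} This step is the argument of \cite[Section 3]{P2}. Suppose that (F) holds on a paracompact subset. A partition of unity gives a compact $k\geq0$ over it such that $a^*a+k^2$ is locally uniformly invertible. Put $t=a\oplus k$ and $w=t(t^*t)^{-1/2}$. The family $tt^*$ is norm continuous, with a locally uniform spectral gap above $0$. So the infinite rank projections $ww^*$ are norm continuous. By Kuiper's theorem \cite{Ku} there is a norm continuous family of isometries $u$, defined on $H$, with $uu^*=ww^*$. For the trivialization $\tau=u^*w$, the family $t\tau^*=(tt^*)^{1/2}u$ is norm continuous. In particular, $\tau$ is adapted to $a$.

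Applied to closed neighborhoods, this shows that $m=m_a$ is continuous at the points where (F) holds. It is continuous at the other points by (W). So (F) holds exactly on the cozero set $Y=\{m>0\}$. Fix $t$, $k$ and $\tau$ as above over this $Y$.

\emph{Step 2: the isometry $V$.} Put $h=(aa^*)^{1/2}$. For $n\geq0$ choose continuous $\psi_n\geq0$ supported in $[2^{-n-1},2^{1-n}]$, with $\sum\psi_n^2=1$ on $(0,1]$. Put $h_n=h\psi_n(h)$ and $w_n=\psi_n(h)h^{-1}a$. Then
\[ w_n^*w_n=\psi_n(|a|)^2,\qquad w_na^*=h_n,\qquad\norm{h_n}\leq2^{1-n},\qquad\sum h_n^2=h^2. \]
Since $w_np_n$ is compact, there are cutoffs $e_n$ with $\norm{(1-e_n)w_np_n}\leq2^{-n}$. This estimate makes the contractive column $c=((1-e_n)w_n)_{n\geq0}$ a morphism.

The column $ca^*=((1-e_n)h_n)_n$ is norm continuous. Also,
\[ a(1-c^*c)a^*=\sum_nh_n(2e_n-e_n^2)h_n \]
is compact, and so $(1-c^*c)^{1/2}a^*$ is compact. Thus $V=c\oplus(1-c^*c)^{1/2}$ is an isometric morphism from $\H$ to a trivialized bundle $\G$, and $Va^*$ is norm continuous.

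Over $Y$, both $Vt^*t\tau^*=(Va^*)(a\tau^*)+Vk^2\tau^*$ and the invertible family $\tau t^*t\tau^*$ are norm continuous. Hence $V\tau^*$ is norm continuous there.

\emph{Step 3: the isometry $S$.} The scalar family $m-\lambda$ satisfies (F) at $x$ unless $\lambda=m(x)$. The family $|a|-m(x)$ satisfies (W) at $x$: by hypothesis if $x\notin Y$, and by Step 1 if $x\in Y$. Apply Proposition \ref{P:int} to $|a|$ on $\H$ and $m$ on $\G^\infty$. We obtain an isometry $S$, norm continuous over $Y$, such that $|a|S-mS$ is compact at every $z\notin Y$. Since $m(z)=0$, the morphism $|a|S$ is compact at $z$, and hence so is $aS$.

Define $W$ by \eqref{eq:W}. Over $Y$ the families $W\tau^*$ and $a\tau^*$ are norm continuous, and so is $aW^*$. At a point $z\notin Y$, the family
\[ aW^*=aV^*\iota^*+aS\,(J^*-S^*V^*\iota^*) \]
is norm continuous because $aV^*$ is norm continuous and $aS$ is compact at $z$. \qed

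\section{Proof of Theorems \ref{T1}--\ref{T3}}

Let $\H=H_X$ and let $a$ be a norm continuous contraction, normal in setting (II). For unitaries $u,u'$ of $H$ put
\[ d_x(u,u')=\sum_k2^{-k}\bigl(\norm{(u-u')\xi_k}+\norm{(u-u')^*\xi_k}\bigr)+\norm{u_*a_x-u'_*a_x}. \]
The sum over $k$ is a complete metric for the strong topology of $\U(H)$. Hence a sequence of adapted trivializations which is uniformly Cauchy in the metrics $d_x$ converges to an adapted trivialization.

\begin{lem}\label{L:appr}
For every adapted trivialization $u$ there is a norm continuous map $G\colon X\times(0,1]\to\U(H)$ with $d_x(G(x,s),u_x)\leq s$.
\end{lem}

\begin{proof}
Pull $a$ back to $X\times[-1,1]$. Over the cozero set $s\neq0$, take the trivialization equal to $u$ for $s<0$ and to $1$ for $s>0$. Proposition \ref{P:ex} gives an adapted trivialization $(W_s)$ such that $W_{-s}u^*$ and $W_s$ are norm continuous for $s>0$.

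The family $g_s=uW_{-s}^*W_s$ is strongly continuous for $s\geq0$ and norm continuous for $s>0$. It satisfies $g_0=u$ and
\[ \norm{(g_s)_*a-u_*a}=\norm{(W_s)_*a-(W_{-s})_*a}. \]
So $d_x(g_s(x),u_x)$ is continuous on $X\times[0,1]$ and vanishes at $s=0$. The continuous function
\[ r(x,s)=s+\max_{s'\leq s}d_x(g_{s'}(x),u_x) \]
increases strictly in $s$, from $0$ to at least $1$. Define $G$ by $G(x,r(x,s))=g_s(x)$.
\end{proof}

\sub{Proof of Theorems \ref{T1} and \ref{T3}.}
Put $a=\chi(A)$, so that $1-aa^*=(1+AA^*)^{-1}$. The stated conditions are necessary, since norm continuous families are stable and stability is a local property independent of trivializations. They are sufficient by Proposition \ref{P:ex}. So we may assume that $\H=H_X$ and that $a$ is norm continuous.

Let $u$ be an adapted trivialization over a closed set $C$, and take $G$ from Lemma \ref{L:appr} over $C$. In the norm topology $\U(H)$ is a contractible Banach manifold, closed in $\B(H)$, and so it is a retract of $\B(H)$ \cite{Ku,Pa}. Maps into Banach spaces extend from closed subsets of paracompact spaces \cite{Mi}. Hence $G$ extends to a norm continuous map $X\times(0,1]\to\U(H)$.

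For $n\geq0$ the function
\[ r_n(x)=\max\{d_x(G(x,s),G(x,2^{-n})):2^{-n-1}\leq s\leq2^{-n}\} \]
is continuous on $X$ and is at most $2^{1-n}$ on $C$. Choose inductively continuous functions $\theta_n\colon X\to[0,1]$, equal to $1$ near $C$, which vanish unless $r_n<2^{2-n}$ and $\theta_0=\dots=\theta_{n-1}=1$. The trivializations
\[ u_n(x)=G\bigl(x,2^{-\theta_0(x)-\dots-\theta_{n-1}(x)}\bigr) \]
are norm continuous, hence adapted, and $d_x(u_{n+1}(x),u_n(x))\leq2^{2-n}$. Their limit is an adapted extension of $u$.

The statement on homotopies is the case of $X\times\{0,1\}\subset X\times[0,1]$. \qed

\sub{Proof of Theorem \ref{T2}.}
Over the metric space ${}^g\Reg$ put $a=\chi(A)$ and $c=(1+A^*A)^{-1/2}$. The family $c$ is norm continuous, and $a$ is a morphism by \cite[Proposition 2.1]{P2}. The isometry $w=c\oplus a$ has range projection $\p_A$. For a unitary $z$, the graph of $Az$ is the range of the isometry $z^*c\oplus a$. Therefore
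\begin{equation}\label{eq:gap}
\norm{\p_{Az}-\p_A}\leq2\norm{cz-c}.
\end{equation}

As in \cite{P2}, choose a graph-to-norm continuous family of isometries $u$ with $uu^*=\p_A$, and put $v^0=w^*u$. Then $v^0$ is graph-to-strong and Riesz-to-norm continuous. The components $cv^0$ and $av^0$ of $u$ are graph-to-norm continuous. In particular, $(v^0)^*$ is adapted to $c$ in setting (I). Let $G$ be given by Lemma \ref{L:appr} for this trivialization, and put
\[ v(A,0)=1,\qquad v(A,s)=v^0(A)\,G(A,s/2)\quad(s>0). \]
This map is graph-to-strong continuous, and $\norm{cv-c}=\norm{cv^0-cG^*}\leq s/2$. For $s>0$ it is Riesz-to-norm continuous, and $\chi(Av)=av^0G$ is graph-to-norm continuous. With \eqref{eq:gap}, this proves the first statement. It also shows that $cv$ is graph-to-norm continuous on $\Reg\times[0,1]$.

Now let $O$ be graph open. Let $\eps(A)=\frac1{10}\min\{1,\dist(A,\Reg\setminus O)\}$, in the graph metric. The map $\Psi(A)=Av(A,\eps(A))$ is continuous from ${}^gO$ to ${}^rO$. As a self-map of ${}^gO$ it is homotopic to the identity, by letting $s$ run over $[0,\eps(A)]$.

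To obtain a Riesz continuous homotopy, put $y(A,t)=v(A,\max\{t,0\}\eps(A))$ on ${}^rO\times[-1,1]$. This family is strongly continuous, and $cy$ and $ty$ are norm continuous. So $y^*$ is adapted to $(c\oplus t)/\sqrt2$ in setting (I). Lemma \ref{L:appr} gives a norm continuous unitary family $y'$ with $\norm{cy'-cy}\leq\eps$, and with $\norm{y'-y}\leq\eps$ at $t=\pm1$. At these two ends, join $y'$ to $y$ by shortest geodesics in $\U(H)$.

We obtain a Riesz-to-norm continuous homotopy $z$ from $1$ to $v(A,\eps(A))$ with $\norm{cz-c}\leq2\eps$. By \eqref{eq:gap}, $Az$ stays in $O$. It is a homotopy from the identity to $\Psi$ in ${}^rO$. \qed

\section{Proof of Theorems \ref{T4} and \ref{T5}}

The next lemma takes the place of the selection arguments in \cite{DD} and \cite[Section 6]{P2}; compare \cite{Us}.

\begin{lem}\label{L:C}
Let $t$ be a morphism on $H_X$ over a $C$-space $X$, with all kernels infinite-dimensional. For every $\delta>0$ there is a continuous unit section $\eta$ with $\norm{t\eta}<\delta$.
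\end{lem}

\begin{proof}
We construct locally finite open covers $\mathcal W_n$, $n\geq1$, and unit vectors $\zeta_U$ for $U\in\mathcal W_n$, with two properties. First, $\norm{t\zeta_U}<2^{-n}\delta$ on $U$. Second, $\zeta_U\perp\zeta_{U'}$ whenever $U$ meets a member $U'$ of an earlier cover. The induction step is possible because a small neighborhood of $x$ meets only finitely many earlier sets, and $\ker t_x$ contains a unit vector orthogonal to their vectors.

Take the families $\mathcal V_n$ from the definition of a $C$-space. Assign to each member of $\mathcal V_n$ the vector of a member of $\mathcal W_n$ containing it. This gives a locally constant section $\zeta_n$ on the union of $\mathcal V_n$. If $(\phi_n)$ is a locally finite partition of unity subordinate to these unions, then $\eta=\sum\phi_n^{1/2}\zeta_n$ is as required.
\end{proof}

\sub{Proof of Theorem \ref{T4}.}
Fix $x$. We may assume that $\H=H_X$ and $\norm a\leq1$. Put $E_y=\one_{[0,\delta)}(|a_y|)$.

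Suppose first that $m_a(x)>0$. For small $\delta$, the projection $P=E_x$ is the finite rank projection onto $\ker a_x$, and $\norm{(1-E_y)P}\leq\norm{a_yP}/\delta\to0$ as $y\to x$. In particular, $\operatorname{rank}E_y\geq\operatorname{rank}P$ near $x$. If the ranks are equal near $x$, then $\norm{E_y-P}\to0$. So $a^*a+\delta^2P\geq\delta^2/2$ near $x$, which is (F).

Conversely, assume (F). Let $g$ be a continuous function equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. For small $\delta$, the morphism $g(|a|)$ is compact at $x$, with value $P$ there. Once $\norm{g(|a_y|)-P}<1$, the projection $P$ is injective on the range of $E_y$. Hence the ranks are equal near $x$.

Now suppose that $m_a(x)=0$, so that $E_x$ has infinite rank for every $\delta$. Condition (W) clearly implies that $E_y$ has infinite rank near $x$.

Conversely, assume this, and let $\eps>0$. On some closed neighborhood of $x$ which is a $C$-space, all kernels of $c=(|a|-\eps)_+$ are infinite-dimensional. Over it we construct orthonormal sections $\eta_n$, $n\geq1$, with
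\[ \norm{c\eta_n}\leq2^{-n}\eps,\qquad\norm{p_n\eta_n}\leq2^{-n}. \]
Let $q$ be the projection onto the span of the sections already chosen. Apply Lemma \ref{L:C} to $c\oplus p_n\oplus q$ with a sufficiently small $\delta$, and let $\eta_n$ be the normalization of $(1-q)\eta$.

The isometry $S\colon\xi_n\mapsto\eta_n$ is strongly continuous. By the second estimate every $p_lS$ is norm continuous, so $S$ is a morphism. By the first, $\norm{aS}\leq\eps+\norm{cS}\leq2\eps$. This is (W). \qed

\sub{Proof of Theorem \ref{T5}.}
The family $a=\chi(A)$ is a morphism by \cite[Proposition 2.1]{P2}. For $\lambda\notin[-1,1]$, the morphism $a-\lambda$ satisfies (F).

For $|\lambda|<1$ real, put $g(t)=\min\{|t-\lambda|,1-|\lambda|\}$. Since $g(1)=g(-1)$, the operator $g(a)$ is a constant plus a $C_0$-function of $A$. It is therefore norm continuous wherever $A$ is graph continuous, and so it is stable. On $[-1,1]$ the functions $g(t)$ and $|t-\lambda|$ are bounded by constant multiples of each other. Hence $a-\lambda$ is stable too.

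By Theorem \ref{T3}, an adapted trivialization thus exists exactly when $1-a$ and $1+a$ are stable. The rank of $\one_{(R,\infty)}(\pm A_x)$ is zero for large $R$ if $\pm A_x$ is bounded above, and it is infinite for all $R$ otherwise. So the rank condition for $1\mp a$ is precisely $(*)$, and Theorem \ref{T4} gives the first assertion.

For the second, suppose first that $A_x$ is bounded. Then $1-a^2=(1+A^2)^{-1}$ is uniformly invertible near $x$, so $1\pm a$ satisfy (F). If instead $\ess A_x$ is unbounded in both directions, then $a-\lambda$ satisfies (W) at $x$ for values $\lambda\in(-1,1)$ arbitrarily close to $\pm1$. It follows that $1\mp a$ satisfy (W) at $x$. \qed

\section{Proof of Theorem \ref{T6}}

Let $g_1,\dots,g_r$ generate $\Gamma=SL_3(\mathbb Z)$. By property (T) \cite{BHV}, there is $\kappa\in(0,1]$ such that $\sum_j|1-\pi(g_j)|^2$ has spectrum in $\{0\}\cup[\kappa,\infty)$ for every unitary representation $\pi$. Since $\Gamma$ is infinite and residually finite, it has a sequence of pairwise inequivalent irreducible unitary representations $\pi_n$ on finite-dimensional spaces $H_n$.

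\sub{The family.}
Let $L_n$ be a Hermitian line bundle of degree $n$ over $S^2$. Put
\[ \mathcal E=\bigoplus_nL_n\otimes H_n,\qquad u_j=\bigoplus_n1\otimes\pi_n(g_j),\qquad\H=\mathcal E\otimes\C^{r+2}. \]
Let $e_{ij}$, $0\leq i,j\leq r+1$, be the matrix units. Define
\[ y=e_{0,r+1}+\sum_{j=1}^r(e_{0j}+u_j\otimes e_{j,r+1}),\qquad a=\sum_{j=0}^{r+1}(j+1)e_{jj}+\mathrm i\,(y+y^*). \]
The real part of $a$ is at least $1$, so $a$ is invertible. Over the complement of any point of $S^2$ all the $L_n$ can be trivialized, and this makes $a$ constant.

The projections $e_{jj}$ are polynomials in $a+a^*$. Multiplying suitable matrix entries of $y+y^*$, we see that each $U_j=u_j\otimes e_{00}$ is a fixed polynomial in $a$ and $a^*$.

\sub{The obstruction.}
Suppose that $a$ is norm continuous in a global trivialization. Then so are the $U_j$. Consider the operators
\[ \Delta_n=\sum_{j=1}^r\bigl|1-U_j\otimes\overline{\pi_n}(g_j)\bigr|^2\quad\text{on }H\otimes\overline{H_n}. \]
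As functions on $S^2$ they are equicontinuous in $n$, and their spectra lie in $\{0\}\cup[\kappa,4r]$. So the projections $P_n$ onto their kernels are equicontinuous as well. By Schur's lemma, $P_n$ has rank one and its range is a line bundle isomorphic to $L_n$.

Choose points $x_1,\dots,x_N$ such that for each $x$ some $x_l$ satisfies $\norm{P_n(x)-P_n(x_l)}<1/2$ for all $n$. Let $\zeta_{n,l}$ be a unit vector in the range of $P_n(x_l)$, and define $\Theta_n\colon H\otimes\overline{H_n}\to\C^N$ by $\Theta_n\xi=(\langle\xi,\zeta_{n,l}\rangle)_l$. Then $\norm{\Theta_n}\leq\sqrt N$, and the rank one matrices $\Theta_nP_n(x)\Theta_n^*$ have trace at least $1/4$.

Dividing by the trace gives an equicontinuous sequence of rank one projections in $\C^N$, whose ranges are isomorphic to the $L_n$. By the Arzel\`a--Ascoli theorem, two of them are at uniform distance less than $1$. Hence $L_n\cong L_{n'}$ for some $n\neq n'$, a contradiction. \qed

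\begin{thebibliography}{PPV}
\bibitem[AG]{AG} D.~F.~Addis, J.~H.~Gresham, A class of infinite-dimensional spaces. Part I, Fund. Math. 101 (1978).
\bibitem[Ar]{Ar} W.~Arveson, Notes on extensions of $C^*$-algebras, Duke Math. J. 44 (1977).
\bibitem[BHV]{BHV} B.~Bekka, P.~de la Harpe, A.~Valette, Kazhdan's property (T), Cambridge University Press, 2008.
\bibitem[Bl]{Bl} E.~Blanchard, Subtriviality of continuous fields of nuclear $C^*$-algebras, J. Reine Angew. Math. 489 (1997); arXiv:math/0012128.
\bibitem[DD]{DD} J.~Dixmier, A.~Douady, Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres, Bull. Soc. Math. France 91 (1963).
\bibitem[EK]{EK} G.~A.~Elliott, D.~Kucerovsky, An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem, Pacific J. Math. 198 (2001).
\bibitem[HR]{HR} U.~Haagerup, M.~R{\o}rdam, Perturbations of the rotation $C^*$-algebras and of the Heisenberg commutation relation, Duke Math. J. 77 (1995).
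\bibitem[Iv]{Iv} N.~V.~Ivanov, Topological categories related to Fredholm operators: II. The analytical index, arXiv:2111.15081.
\bibitem[Ka]{Ka} G.~G.~Kasparov, Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu, J. Operator Theory 4 (1980).
\bibitem[KP]{KP} E.~Kirchberg, N.~C.~Phillips, Embedding of exact $C^*$-algebras and continuous fields in the Cuntz algebra $\mathcal O_2$, arXiv:funct-an/9712002.
\bibitem[KN]{KN} D.~Kucerovsky, P.~W.~Ng, An abstract Pimsner--Popa--Voiculescu theorem, J. Operator Theory 55 (2006).
\bibitem[Ku]{Ku} N.~H.~Kuiper, The homotopy type of the unitary group of Hilbert space, Topology 3 (1965).
\bibitem[Mi]{Mi} E.~Michael, Continuous selections. I, Ann. of Math. 63 (1956).
\bibitem[Ni]{Ni} L.~I.~Nicolaescu, On the space of Fredholm operators, arXiv:math/0005089.
\bibitem[Pa]{Pa} R.~S.~Palais, Homotopy theory of infinite dimensional manifolds, Topology 5 (1966).
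\bibitem[PPV]{PPV} M.~Pimsner, S.~Popa, D.~Voiculescu, Homogeneous $C^*$-extensions of $C(X)\otimes K(H)$. Part I, J. Operator Theory 1 (1979).
\bibitem[P1]{P1} M.~Prokhorova, Spaces of unbounded Fredholm operators: I. Homotopy equivalences, arXiv:2110.14359.
\bibitem[P2]{P2} M.~Prokhorova, From graph to Riesz continuity, arXiv:2202.03337.
\bibitem[Us]{Us} V.~V.~Uspenskij, A selection theorem for $C$-spaces, Topology Appl. 85 (1998).
\bibitem[Wa]{Wa} S.~Wassermann, $C^*$-algebras associated with groups with Kazhdan's property T, Ann. of Math. 134 (1991).
\end{thebibliography}

\end{document}
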